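# The optimal rate in the total variation invariance principle for multilinear polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a multilinear polynomial of degree $d$, variance one and maximal influence $\delta^2$. For independent standardized inputs with bounded moments that satisfy Doeblin's condition, we prove that changing the input laws changes the law of $f$ by $O(\delta^{1/d})$ in total variation and by $O(\delta)$ in Wasserstein distance. The best previous total variation rate was $\delta^{1/(3d+1)}$. For $d\ge2$ the rate $\delta^{1/d}$ is attained for every pair of distinct input laws. Without Doeblin's condition we obtain the same exponent in Kolmogorov distance, up to a logarithmic factor for bounded inputs.

## 1. Results

Let $f(x)=\sum_{|S|\le d}c_Sx^S$ be a nonconstant multilinear polynomial on $\mathbb R^n$, where $x^S=\prod_{i\in S}x_i$. Put
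$$\sigma^2=\sum_{S\ne\emptyset}c_S^2,\qquad \delta^2=\max_i\sum_{S\ni i}c_S^2 .$$
Fix $r,\varepsilon\in(0,1)$ and finite numbers $M_q$. Let $\mathcal M$ be the class of laws with mean $0$, variance $1$ and $L^q$ norm at most $M_q$ for all $q$. Let $\mathcal L\subset\mathcal M$ consist of the laws that dominate $\varepsilon\,dy$ on some interval $[z-2r,z+2r]$ (Doeblin's condition). These are the hypotheses of Bally and Caramellino [1].

We write $d_{TV}$, $d_K$ and $d_W$ for the total variation, Kolmogorov and $1$-Wasserstein distances.

### Previous results

Nourdin and Poly [10] proved a qualitative invariance principle in total variation. The best quantitative bounds that I know for general $d$, with $\sigma=1$, are as follows.

| Source | Distance and class | Rate |
|---|---|---|
| Bally–Caramellino [1] | $d_{TV}$, $\mathcal L$ | $\delta^{1/(4+3p_*d)}$, with $p_*\ge1$ universal |
| Bally–Caramellino [2] | $d_{TV}$, $\mathcal L$ | $\delta^{\theta/(6d+1)}$, any $\theta<1$ |
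| Kosov–Zhukova [7] | $d_{TV}$, $\mathcal L$ | $\delta^{1/(3d+1)}$ |
| Mossel–O'Donnell–Oleszkiewicz [9] | $d_K$, $\mathcal M$ | $\delta^{1/(3d+1)}$ |

The three total variation bounds assume that the top-degree part of $f$ is bounded below, or else carry extra error terms. If third moments vanish, the Kolmogorov rate improves to $\delta^{2/(4d+1)}$ [11, Chapter 11]. For quadratic forms, optimal Kolmogorov bounds are due to Götze and Tikhomirov [4].

### New results

Constants $c,C>0$ depend only on $d,r,\varepsilon,(M_q)$ and any indicated subscripts. They never depend on $n$ or $f$.

**Theorem 1.** *Let $X$ and $Y$ each have independent coordinates with laws in $\mathcal L$. Then:*

*(a)* $d_{TV}(f(X),f(Y))\le C(\delta/\sigma)^{1/d}$.

*(b)* $d_W(f(X),f(Y))\le C\delta$.

*(c) If $\eta\ge\delta$, $|\psi|\le1$ and $\psi$ is $\eta^{-1}$-Lipschitz, then*
$$|E\psi(f(X))-E\psi(f(Y))|\le C\,\frac\delta\eta\,\min(1,\eta/\sigma)^{1/d}.$$

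Part (a) extends to infinite series by truncation and lower semicontinuity of $d_{TV}$. In the notation of [1] it gives
$$d_{TV}\big(S_N(c,Z),S_N(c,\overline Z)\big)\le C\big(\overline\delta_N(c)/\|c\|_N\big)^{1/N},$$
with no nondegeneracy condition on the top degree.

**Theorem 2.** *Let $X$ have independent coordinates with laws in $\mathcal M$, let $G$ be a standard Gaussian vector, and let $\sigma=1$. For every $\vartheta>0$,*
$$d_K(f(X),f(G))\le C_\vartheta\,\delta^{1/d-\vartheta}.$$
*If $|X_i|\le M$ for all $i$, as for random signs, then*
$$d_K(f(X),f(G))\le C_M\,\delta^{1/d}\log^{1+2/d}(e/\delta).$$

**Theorem 3.** *Let $d\ge2$, and let $X$ and $Y$ be i.i.d. sequences with distinct laws $\mu,\nu$ of mean $0$ and variance $1$. For every sufficiently small $\delta$ there is a multilinear $f$ of degree $d$, with maximal influence $\delta^2$ and $1\le\sum_{|S|=d}c_S^2\le\sigma^2\le C$, such that*
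$$d_{TV}(f(X),f(Y))\ge d_K(f(X),f(Y))\ge c_{\mu,\nu}\,\delta^{1/d}.$$

Thus Theorem 1(a) is sharp up to its constant, and the exponent in Theorem 2 is optimal. I do not track the dependence of the constants on $d$, and I do not know whether the logarithm in Theorem 2 can be removed.

### Method

For a test function smooth at scale $\eta$, Lindeberg's method produces terms like $E[\psi'''(f)\sum_i(\partial f/\partial x_i)^3]$. Bounding these by $\delta\eta^{-3}$ leads to the exponent $1/(3d+1)$.

We remove two derivatives from $\psi$ by integration by parts, without dividing by the length of the gradient. Instead we construct a smooth matrix field of bounded trace that fixes the gradient. On a random subspace of fixed dimension, the values of the gradient span a space of bounded dimension. The required field is an average of the projections onto these spans.

The splitting of the input laws follows [1, 10], and the use of Fact C below follows [7]. Averaging over rotations of a random subspace is used for anticoncentration by Kane [5].

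## 2. Known facts

**Fact A** (moment equivalence; [2, Lemma 2.1], applied to orthonormal bases). Let $\zeta_1,\dots,\zeta_n$ be independent. Let $\mathcal V_i$ be a space of functions of $\zeta_i$ of dimension at most $m'$ that contains the constants. Suppose $\|\phi\|_q\le A_q\|\phi\|_2$ for $\phi\in\mathcal V_i$ and $q\ge2$. Let $F$ be a linear combination, with coefficients in a Euclidean space, of products of at most $m$ functions from distinct $\mathcal V_i$. Then $\|F\|_q\le C(q,m,m',A_q)\|F\|_2$. By Hölder's inequality, also $\|F\|_2\le C(m,m',A_4)\|F\|_1$.

In the next two facts, $Q$ is a polynomial in a log-concave random vector.

**Fact B** (Carbery–Wright [3]). If $\deg Q\le m$, then $\mathbb P(|Q|<t\|Q\|_2)\le C_mt^{1/m}$ for $t>0$.

**Fact C** (Kosov [6, Theorem 5.1 and Corollary 5.1], combined with the trivial bounds). Let $\deg Q\le d$ and $\operatorname{Var}Q=\varsigma^2$. If $\psi\in C_b^\infty$, $|\psi|\le1$ and $|\psi'|\le1/\eta$, and if $y\neq0$, then
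$$|E\psi'(Q)|\le C\eta^{-1+1/d}(\varsigma+\eta)^{-1/d},\qquad d_{TV}(Q,Q+y)\le C\Big(\frac{|y|}{\varsigma+|y|}\Big)^{1/d}.$$

## 3. A dimension-free smoothing lemma

Fix $k=50$. Let $\omega$ be an $n\times k$ matrix whose rows $\omega_i$ are independent and uniform on the unit ball of $\mathbb R^k$. Put $u=\omega e_1$. The $u_i$ are independent, with density proportional to $(1-t^2)^{(k-1)/2}$ on $[-1,1]$. For every unit vector $\theta$, the vector $\omega\theta$ has the same law as $u$. We write $d\theta$ for the uniform probability measure on $S^{k-1}$.

The operators $\partial_i$ and $\nabla$ always act on $u$, and tensors carry the Hilbert–Schmidt norm. For scalar or vector functions put
$$\|F\|_{(j)}^2=\sum_{l=0}^jE|\nabla^lF(u)|^2 .$$
Let $\mathcal H^j$ be the closure of $C^\infty([-1,1]^n)$ in this norm. The adjoint of $D_i=(1-u_i^2)\partial_i$ is $D_i^*=-D_i+(k+1)u_i$. Write
$$DF=(D_iF)_i,\qquad D^*w=\sum_iD_i^*w_i,\qquad L_i=D_i^*\partial_i,\qquad L=\sum_iL_i=D^*\nabla .$$
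For smooth $F$ and a vector field $w\in\mathcal H^1$,
$$E\langle DF,w\rangle=E[FD^*w],\qquad D^*(Fw)=FD^*w-\langle DF,w\rangle. \tag{1}$$

**Lemma 4.** *We have $\|D^*w\|_{(j)}\le C_j\|w\|_{(j+1)}$. In particular, $\|LF\|_2\le C\|F\|_{(2)}$.*

*Proof.* We may assume $w$ is smooth. Since $D_lD_i^*-D_i^*D_l=1_{\{i=l\}}(k+1)(1-u_i^2)$,
$$E(D^*w)^2=\sum_{i,l}E[D_iw_l\,D_lw_i]+(k+1)\sum_iE[(1-u_i^2)w_i^2]\le C\|w\|_{(1)}^2.$$
For $j\ge1$, use induction and the identity
$$\partial_lD^*w=D^*(\partial_lw)+2u_l\partial_lw_l+(k+1)w_l,$$
summing the squared $\mathcal H^{j-1}$ norms over $l$. ∎

Let $J_m$ be the Gegenbauer polynomials for the law of $u_i$, normalized by $J_m(1)=1$. The products $J_\alpha(u)=\prod_iJ_{\alpha_i}(u_i)$ form an orthogonal basis of $L^2$, and
$$LJ_\alpha=\Lambda_\alpha J_\alpha,\qquad \Lambda_\alpha=\sum_i\alpha_i(\alpha_i+k).$$
For a polynomial $Q$, two integrations by parts give
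$$E[u_i\,\partial_iQ\,L_iQ]=\tfrac12E[(1+ku_i^2)(\partial_iQ)^2].$$
Hence $\|\partial_iQ\|_2\le2\|L_iQ\|_2$. The $L_i$ are nonnegative and commute, so $\sum_i\|L_iQ\|_2^2\le\|LQ\|_2^2$. Therefore
$$\|\nabla Q\|_2\le2m(m+k)\|Q\|_2\qquad\text{if }\deg Q\le m. \tag{2}$$

For $|\rho|\le1$ put $\theta_\rho=\rho e_1+\sqrt{1-\rho^2}\,e_2$. Then
$$(\omega\theta_\rho)_i=\rho u_i+\sqrt{(1-\rho^2)(1-u_i^2)}\,\beta_i .$$
Here the $\beta_i$ are i.i.d. and independent of $u$, with log-concave density proportional to $(1-t^2)^{k/2-1}$. Define $T_\rho F=E[F(\omega\theta_\rho)\mid u]$. The classical product formula and Laplace integral for Gegenbauer polynomials [12, §§18.17, 18.10] state that
$$T_\rho J_\alpha=t_\alpha(\rho)J_\alpha,\qquad t_\alpha(\rho)=\prod_iJ_{\alpha_i}(\rho),\qquad J_m(\rho)=E\big(\rho+\mathrm i\sqrt{1-\rho^2}\,\beta_1\big)^m .$$
In particular $|J_m|\le1$ on $[-1,1]$, so $|J_m'|\le m^2$ there by Markov's polynomial inequality. This gives
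$$t_\alpha(\rho)\ge1-(1-\rho)\Lambda_\alpha. \tag{3}$$
For $|\alpha|=\sum_i\alpha_i\ge1$, the Laplace integral also gives
$$|t_\alpha(\rho)|\le E\exp\Big(-\tfrac12(1-\rho^2)\sum_i\alpha_i(1-\beta_i^2)\Big)\le C\big(|\alpha|(1-\rho^2)\big)^{-20}. \tag{4}$$
The last step uses $e^{-y}\le Cy^{-20}$, Jensen's inequality with weights $\alpha_i/|\alpha|$, and $E(1-\beta_1^2)^{-20}<\infty$.

Call a function $H(\omega)$ *invariant* if $H(\omega O)=H(\omega)$ for every orthogonal $k\times k$ matrix $O$.

**Lemma 5.** *Let $H$ be bounded, invariant and vector valued, and put $F(u)=E[H\mid u]$. Then $F\in\mathcal H^4$ and $\|F\|_{(4)}\le C\|H\|_2$.*

*Suppose also that $Z\ge1$ is bounded and invariant, and that $b$ is continuous with $|b(\omega e_1)|\le Z(\omega)$. Then*
$$\|b\,\nabla^jF\|_2\le C\|Z^2H\|_2\qquad(0\le j\le4).$$

*Proof.* For the first assertion we may take $H$ scalar. Let $F_m$ be the component of $F$ in the span of the $J_\alpha$ with $|\alpha|=m$. By invariance,
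$$\|F_m\|_2^2=E[HF_m(u)]=E\Big[H\int F_m(\omega\theta)\,d\theta\Big].$$
For $m\ge1$, (4) gives
$$E\Big(\int F_m(\omega\theta)\,d\theta\Big)^2=\iint E\big[F_m\,T_{\langle\theta,\theta'\rangle}F_m\big]\,d\theta\,d\theta'\le Cm^{-20}\|F_m\|_2^2,$$
because $\langle\theta,\theta'\rangle$ has density proportional to $(1-\rho^2)^{47/2}$. Thus $\|F_m\|_2\le Cm^{-10}\|H\|_2$. Four applications of (2) give $\|F_m\|_{(4)}\le Cm^{-2}\|H\|_2$, which is summable.

For the second assertion, put $H^l=H1_{\{2^l\le Z<2^{l+1}\}}$ and $F^l=E[H^l\mid u]$. The function $F^l$ vanishes almost everywhere on the open set $\{|b|>2^{l+1}\}$, and hence so do its weak derivatives. Therefore
$$\|b\nabla^jF^l\|_2\le C2^l\|H^l\|_2\le C2^{-l}\|Z^2H\|_2 .$$
Sum over $l\ge0$. ∎

## 4. Splitting and fractional regularity

In Sections 4–6 we normalize $\sigma=1$, so that $\delta\le1$. We write $f_S$ for the mixed partial derivative of $f$ in the variables $(x_i)_{i\in S}$, and $f_i=f_{\{i\}}$.

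Let $\mu_i,\nu_i$ be the laws of $X_i,Y_i$, and fix $s\in[0,1]$. All estimates will be uniform in $s$. The law $(1-s)\mu_i+s\nu_i$ dominates $\frac\varepsilon2dy$ on some interval $[z_i-2r,z_i+2r]$. Its second moment is one, so $|z_i|\le C$.

Put $p=r\varepsilon\le1/4$. Take independent triples $(\chi_i,v_i,a_i)$, independent of $\omega$, where $\chi_i$ is Bernoulli with parameter $p$.

* Given $\chi_i=1$, let $(v_i,a_i)$ be uniform on $[z_i-r,z_i+r]\times[0,r]$. Then $v_i+a_iu_i$ lies in $[z_i-2r,z_i+2r]$ and has conditional density at most $1/(2r)$.
* Given $\chi_i=0$, let $a_i=0$ and give $v_i$ the residual law that makes the following display true. This is possible because $p/(2r)=\varepsilon/2$.

Thus
$$x_i:=v_i+a_iu_i\quad\text{has law }(1-s)\mu_i+s\nu_i .$$
We write $x=v+au$, with coordinatewise multiplication. The operators of Section 3 act on $u$ with $(v,a)$ fixed. Unless stated otherwise, norms now include the average over $(v,a)$.

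**Lemma 6.** *For $0\le\rho<1$, let $x'=v+a(\omega\theta_\rho)$ and $\varsigma_\rho^2=\operatorname{Var}(f(x')\mid v,a,u)$. Then*
$$\big\|(\varsigma_\rho+\delta)^{-1/d}\big\|_2\le C(1-\rho)^{-1/2}.$$

*Proof.* Put $\bar x=v+\rho au$ and $\xi_i=a_i^2(1-u_i^2)E\beta_1^2$. The $\xi_i$ are i.i.d., with a fixed nondegenerate law on $[0,1]$. By multilinearity,
$$\varsigma_\rho^2=\sum_{S\ne\emptyset}(1-\rho^2)^{|S|}\xi^Sf_S(\bar x)^2\ge(1-\rho)^d\Theta^2,\qquad\Theta^2:=\sum_{S\neq\emptyset}\xi^Sf_S(\bar x)^2 .$$
It suffices to prove $E(\Theta+\delta)^{-2}\le C$, and we may assume $\delta\le2^{-d-1}$.

Let $\sigma_j^2=\sum_{|S|=j}c_S^2$, and let $\delta^{1/(d+1)}\le\lambda\le1/2$. Since $\sum_{j\ge1}\sigma_j^2=1$, there is a largest $j\ge1$ with $\sigma_j\ge\lambda^j$. We have $\Theta\ge\sqrt A-|V|$, where
$$A=\sum_{|S|=j}c_S^2\xi^S,\qquad V=\big(f_S(\bar x)-c_S\big)_{|S|=j}.$$
The vector $V$ is the conditional expectation of $(f_S(x')-c_S)_{|S|=j}$. By Fact A and the maximality of $j$,
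$$\|V\|_q\le C_q\Big(\sum_{l>j}\sigma_l^2\Big)^{1/2}\le C_q\lambda\sigma_j .$$
Also $EA\ge c\sigma_j^2$. The Efron–Stein inequality and $\delta\le\lambda\sigma_j$ give $\operatorname{Var}A\le d\delta^2\sigma_j^2\le d\lambda^2\sigma_j^4$. So $\|A-EA\|_q\le C_q\lambda\sigma_j^2$ by Fact A.

Markov's inequality now gives $\mathbb P(\Theta<c\lambda^d)\le C_q\lambda^q$. Take $q=2d+2$ and sum over dyadic $\lambda$ in the allowed range:
$$E(\Theta+\delta)^{-2}\le C+C\sum_\lambda\lambda^{q-2d}+C\delta^{-2}\delta^{q/(d+1)}\le C.\qquad∎$$

For $\psi\in C_b^\infty$ define
$$\mathcal N(\psi)=\sup_{s\in[0,1],\ y\in\mathbb R}\big\|(1+L)^{-1}\psi'(f(x)+y)\big\|_2 .$$

**Lemma 7.** *Always $\mathcal N(\psi)\le\|\psi'\|_\infty$. If $|\psi|\le1$ and $|\psi'|\le1/\eta$ with $\eta\ge\delta$, then $\mathcal N(\psi)\le C\eta^{-1+1/d}$.*

*Proof.* The first assertion holds because $L\ge0$. For the second, put $\Psi=\psi'(f(x)+y)$. Apply Fact C to the log-concave vector $\beta$, given $(v,a,u)$, and then use Lemma 6:
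$$\|T_\rho\Psi\|_2\le C\eta^{-1+1/d}(1-\rho)^{-1/2}.$$
Let $\Psi^{(j)}$ be the component of $\Psi$ on which $2^j\le1+\Lambda_\alpha<2^{j+1}$. Taking $1-\rho=2^{-j-2}$ in (3) gives
$$\|\Psi^{(j)}\|_2\le2\|T_\rho\Psi\|_2\le C2^{j/2}\eta^{-1+1/d}.$$
Finally, $\|(1+L)^{-1}\Psi\|_2\le\sum_{j\ge0}2^{-j}\|\Psi^{(j)}\|_2$. ∎

## 5. A projection of bounded rank

For fixed $(v,a)$, consider the following functions of $u$:
$$h_i(u)=D_i[f(x)]=a_i(1-u_i^2)f_i(x),\qquad b_i(u)=1+v_i^2+\delta^{-2}\sum_{S\ni i}f_S(x)^2 .$$
Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto
$$\operatorname{span}\{h(\omega\theta):\theta\in\mathbb R^k\}.$$
It is invariant, and $\Pi h(u)=h(u)$. The map $\theta\mapsto h(\omega\theta)$ is a polynomial of degree at most $d+1$. So the span is the column space of its $n\times K$ coefficient matrix $\mathsf A$, where $K=\binom{k+d+1}k$.

The function $\theta\mapsto b_i(\omega\theta)$ is a nonnegative polynomial of degree at most $2d$. By equivalence of norms in finite dimension, there is $C_0=C_0(d)$ such that
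$$1\le b_i(u)\le Z_i:=C_0\int b_i(\omega\theta)\,d\theta .$$
Each $Z_i$ is invariant. The goal of this section is the following estimate, which lets us avoid taking a maximum over $i$.

**Proposition 8.** *For every $q\ge1$, $\ E\sum_i\Pi_{ii}Z_i^q\le C_q$.*

The $Z_i$ and the entries of $\mathsf A$ are polynomials of bounded degree in the independent *blocks* $\zeta_i=(v_i,a_i,\omega_i)\in\mathbb R^{k+2}$. The blocks have uniformly bounded moments. Given $\chi_i=1$, the block $\zeta_i$ is uniform on a bounded translate of a fixed convex body. Hence every polynomial $\phi(\zeta_i)$ of degree at most $d'$ satisfies
$$\|\phi\|_q\le C_{q,d'}E[\phi^2\mid\chi_i=1]^{1/2}\le C_{q,d'}\,p^{-1/2}\|\phi\|_2 .$$
So Fact A applies to polynomials of bounded degree in the blocks. Applying the first inequality to $\phi-E[\phi\mid\chi_i=1]$ also gives
$$\operatorname{Var}(\phi\mid\chi_i=1)\ge c_{d'}\operatorname{Var}\phi. \tag{5}$$

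An *exploration* reveals blocks one at a time. Each index is chosen using only the blocks already revealed and independent auxiliary randomness. Given the transcript $\mathcal T$ of an exploration, the unrevealed blocks have their original product law. The next lemma is in the spirit of the regularity lemmas and disjoint-monomial arguments used for Boolean polynomials, as in [8].

**Lemma 9.** *Let $N$ be a polynomial of degree at most $d'$ in the blocks, and let $t\ge2$. There is an exploration revealing at most $C\log t$ blocks such that*
$$\mathbb P\big(N^2<t^{-C}E[N^2\mid\mathcal T]\big)\le C/t .$$
*Here $C$ may also depend on $d'$.*

*Proof.* We use induction on the largest number $m\le d'$ of blocks in a monomial of $N$. The case $m=0$ is trivial. Let $N=\sum_{|S|\le m}N_S$ be the Hoeffding decomposition. Give each $m$-element set $S$ the weight $EN_S^2$, and put
$$W_\chi=\sum_{|S|=m}\chi^S\,EN_S^2.$$

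Condition on $\chi$ and on the blocks with $\chi_i=0$. The remaining blocks are jointly log-concave. If $|S|=m$ and $\chi^S=1$, then the conditional Hoeffding component of $N$ indexed by $S$ comes from $N_S$ alone, because every other term omits a block of $S$. Tensorizing (5), this component has conditional second moment at least $c\,EN_S^2$. So the conditional second moment of $N$ is at least $cW_\chi$, and Fact B yields
$$\mathbb P(N^2<t^{-C}W_\chi)\le C/t. \tag{6}$$

Now put $\ell=\lceil p^{-m}\log t\rceil$. Using auxiliary randomness, draw $m$-element sets $S_1,\dots,S_\ell$ in turn. Each is drawn with probability proportional to its weight, among the sets disjoint from those already drawn. Stop early if no weight remains. Let $I$ be the union of the drawn sets, and let $W_I$ be the total weight of the sets disjoint from $I$. We claim that
$$\mathbb P(W_\chi<t^{-2}W_I)\le(1-p^m)^\ell+\ell t^{-2}\le C/t. \tag{7}$$

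On the event in (7) there is no early stop, and the remaining weight exceeds $t^2W_\chi$ before each draw. Given $\ell$ disjoint drawn sets, the probability that none has $\chi^S=1$ is $(1-p^m)^\ell$. On the other hand, condition on $\chi$ and on the earlier draws. If the remaining weight exceeds $t^2W_\chi$, then the next set has $\chi^S=1$ with probability at most $t^{-2}$. These two observations prove (7).

Reveal the blocks in $I$, and write $N=N'+N''$ with
$$N''=\sum_{|S|=m,\ S\cap I=\emptyset}N_S.$$
Each monomial of $N'$ involves at most $m-1$ unrevealed blocks. Continue with the exploration that the induction hypothesis provides for $N'$, and let $\mathcal T$ be the full transcript.

Since $E[N''^2\mid I]=W_I$, both $N''^2$ and $E[N''^2\mid\mathcal T]$ are at most $tW_I$ outside an event of probability $2/t$. By (6) and (7), $W_I\le t^CN^2$ outside an event of probability $C/t$. Hence, with probability at least $1-C/t$,
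$$E[N^2\mid\mathcal T]\le2t^CN'^2+2tW_I\le4t^C(N^2+tW_I)+2tW_I\le t^{C'}N^2.\qquad∎$$

*Proof of Proposition 8.* For $R>0$ put
$$\Gamma=\mathsf A^{\top}\mathsf A+R^{-1}\mathrm{Id},\qquad N=\det\Gamma,\qquad N_i=\big(\mathsf A\operatorname{adj}(\Gamma)\mathsf A^{\top}\big)_{ii}.$$
These are polynomials of bounded degree in the blocks. They satisfy $N>0$, $N_i\ge0$ and $\sum_iN_i\le KN$, and $N_i/N\to\Pi_{ii}$ as $R\to\infty$. It therefore suffices to show, uniformly in $R$, that
$$E\sum_i\frac{N_i}N1_{\{Z_i>\lambda\}}\le C_q\lambda^{-q-1}\qquad(\lambda\ge2). \tag{8}$$

Apply Lemma 9 to $N$ with $t=\lambda^{q+1}$. Let $I$ now be the set of all revealed indices, and put $B=1+\sum_{j\in I}|\zeta_j|^2$. Each newly revealed block has its original law given the past. Minkowski's inequality therefore gives $\|B\|_{q'}\le C_{q'}\log t$ for every $q'$. So the event
$$\Omega=\{N\ge t^{-C}E[N\mid\mathcal T]\}\cap\{B^d\le\sqrt\lambda\}$$
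satisfies $\mathbb P(\Omega^c)\le C_q/t$. Its complement contributes at most $KC_q/t$ to (8).

Fixing the variables $x_I$ in a multilinear polynomial of degree at most $d$ multiplies the sum of its squared coefficients by at most $(1+|x_I|^2)^d$, by Cauchy–Schwarz. The squared coefficients of all the $f_S$ with $S\ni i$ sum to at most $2^d\delta^2$. For each unit $\theta$, the unrevealed coordinates of $v+a(\omega\theta)$ are independent and standardized, and the revealed ones have squared norm at most $2B$. Hence $E[Z_i\mid\mathcal T]\le CB^d$.

Now apply Fact A conditionally on $\mathcal T$. On $\{B^d\le\sqrt\lambda\}$, for every $q'$,
$$E[N_i1_{\{Z_i>\lambda\}}\mid\mathcal T]\le E[N_i^2\mid\mathcal T]^{1/2}\,\mathbb P(Z_i>\lambda\mid\mathcal T)^{1/2}\le C_{q'}\lambda^{-q'}E[N_i\mid\mathcal T].$$
Summing over $i$, we see that $\Omega$ contributes at most $C_{q'}Kt^C\lambda^{-q'}$ to (8). Taking $q'$ large in terms of $q$ proves (8). ∎

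## 6. Proof of Theorem 1

Let $\gamma$ be the standard Gaussian density, and put $\psi_\delta(y)=\int\psi(y+\delta z)\gamma(z)\,dz$.

**Proposition 10.** *For $\psi\in C_b^\infty$,*
$$|E\psi(f(X))-E\psi(f(Y))|\le C\delta\,\mathcal N(\psi).$$

*Proof.* The operator $(1+L)^{-1}$ preserves means, so $|E\psi'(f(x)+y)|\le\mathcal N(\psi)$ for all $y$. Replacing $\psi$ by $\psi_\delta$ therefore costs at most $2\delta\mathcal N(\psi)$. The function $\Phi(s)=E\psi_\delta(f(x))$ is a polynomial in $s$, and it remains to prove $|\Phi'(s)|\le C\delta\mathcal N(\psi)$.

*Step 1: Lindeberg's expansion.* The measures $\mu_i$ and $\nu_i$ have the same moments of orders $0,1,2$. Taylor's formula gives $\int F\,d(\nu_i-\mu_i)=\int F'''\,d\tau_i$ for $F\in C_b^\infty$. Here $\tau_i$ is the image of the signed measure $\frac12y^3(1-t)^2\,dt\,(\nu_i-\mu_i)(dy)$ on $[0,1]\times\mathbb R$ under $(t,y)\mapsto ty$. Every moment of $|\tau_i|$ is bounded uniformly in $i$. Since $f$ is affine in $x_i$,
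$$\Phi'(s)=\sum_iE\Big[f_i(x)^3\int\psi_\delta'''\big(f(x)+(y-x_i)f_i(x)\big)\,\tau_i(dy)\Big].$$
The $i$th integrand does not depend on $\zeta_i$. We may therefore multiply it by $a_i^3(1-u_i^2)^3/\kappa$, where $\kappa=E[a_i^3(1-u_i^2)^3]>0$ is a constant. Writing out the convolution gives
$$\Phi'(s)=\frac1\kappa\int E\Big[\psi'''(f(x)+\delta z)\sum_i\phi_ih_i^3\Big]dz,\qquad \phi_i=\int\gamma\Big(z-\frac{(y-x_i)f_i(x)}\delta\Big)\tau_i(dy). \tag{9}$$

By the definition of $b_i$, we have $|x_i|\le Cb_i^{1/2}$ and $|\nabla^j[f_i(x)]|\le C\delta b_i^{1/2}$ for $0\le j\le5$. So $A=(y-x_i)f_i(x)/\delta$ satisfies $|\nabla^jA|\le C(1+|y|)b_i$. Also $|\gamma^{(l)}(z-A)|\le C(1+A^2)/(1+z^2)$ for $l\le4$. The chain rule and Leibniz's rule give, for $0\le j\le4$,
$$|\nabla^j\phi_i|\le\frac{Cb_i^6}{1+z^2},\qquad|\nabla^jh_i|+|\nabla^jDh_i|\le C\delta b_i. \tag{10}$$

*Step 2: two integrations by parts.* Fix $z$ and $(v,a)$. In this step, expectations and norms are over $\omega$ only. Let $P_i(u)$ be the $i$th row of $E[\Pi\mid u]$. Since $\Pi h(u)=h(u)$,
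$$h_i=\langle P_i,h\rangle .$$
By Lemma 5, $P_i\in\mathcal H^4$. Define
$$w_i=D^*(\phi_ih_iP_i)-\phi_i\langle Dh_i,P_i\rangle .$$
By (1), $D^*(\phi_ih_i^2P_i)=h_iw_i$. Put $\Psi_j=\psi^{(j)}(f(x)+\delta z)$, so that $D\Psi_j=\Psi_{j+1}h$. Then
$$E\Big[\Psi_3\sum_i\phi_ih_i^3\Big]=\sum_iE\langle D\Psi_2,\phi_ih_i^2P_i\rangle=E[\Psi_2\langle h,w\rangle]=E\langle D\Psi_1,w\rangle=E[\Psi_1D^*w].$$
By Lemma 4, the absolute value of this expression is at most
$$\|(1+L)^{-1}\Psi_1\|_2\,\|(1+L)D^*w\|_2\le C\|(1+L)^{-1}\Psi_1\|_2\,\|w\|_{(3)} .$$

The $i$th row of $\Pi$ has squared length $\Pi_{ii}$. Use Lemma 4 and (10), and then Lemma 5 with $b=b_i^7$ and $Z=Z_i^7$:
$$\|w_i\|_{(3)}^2\le\frac{C\delta^2}{(1+z^2)^2}\sum_{j\le4}\|b_i^7\nabla^jP_i\|_2^2\le\frac{C\delta^2}{(1+z^2)^2}\,E[\Pi_{ii}Z_i^{28}].$$

*Step 3: averaging.* Sum the last bound over $i$. Average over $(v,a)$, using Cauchy–Schwarz and Proposition 8. This shows that the expectation in (9) is at most $C\delta\mathcal N(\psi)/(1+z^2)$ in absolute value. Integrating in $z$ completes the proof. ∎

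For $\psi\in C_b^\infty$, the bounds in Theorem 1(b) and (c) follow from Proposition 10 and Lemma 7. They extend to Lipschitz $\psi$ by approximation.

For (a), let $\psi$ be measurable with $|\psi|\le1$. Then $|\psi_\delta'|\le1/\delta$, so (c) with $\eta=\delta$ gives
$$|E\psi_\delta(f(X))-E\psi_\delta(f(Y))|\le C\delta^{1/d}.$$
The vector $x'$ of Lemma 6, with $\rho=0$, has the same law as $x$. Applying Fact C given $(v,a,u)$, and then Lemma 6, we get
$$|E\psi(f(x))-E\psi_\delta(f(x))|\le C\delta^{1/d}\,E(\varsigma_0+\delta)^{-1/d}\int(1+|z|)\gamma(z)\,dz\le C\delta^{1/d}.$$
Using this at $s=0$ and $s=1$ proves (a). Rescaling $f$ removes the normalization $\sigma=1$. ∎

## 7. Proof of Theorem 2

We may assume $\ell:=\log(1/\delta)\ge2$. Let $\mu_i$ be the law of $X_i$, and write $\gamma$ also for the standard Gaussian law. For $q\ge2$, choose $A_q\ge1$ such that $\|F\|_q\le A_q\|F\|_2$ for every multilinear $F$ of degree at most $d$ in independent variables whose laws are mixtures of $\mu_i$ and $\gamma$. Fact A provides such a constant. Put $B=A_q\delta^{-4/q}$. We prove that
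$$d_K(f(X),f(G))\le C(B^2\ell^2\delta)^{1/d}, \tag{11}$$
with $C$ independent of $q$.

Taking $q$ large and fixed in (11) gives the first assertion of the theorem. Now suppose $|X_i|\le M$, where necessarily $M\ge1$. In the convex order, $X_i$ is dominated by $M\operatorname{sgn}G_i$ and hence by $2MG_i$. The variable $2MG_i$ also dominates $G_i$, so it dominates every mixture of the two laws. Since $|F|^q$ is convex in each coordinate, Gaussian hypercontractivity allows $A_q=(2M\sqrt q)^d$. Taking $q=\ell$ gives the second assertion.

To prove (11), obtain $X^j$ from $X$ by replacing each $X_i$ with an independent $G_i$, independently with probability $2^{-j}$. Thus $X^0=G$ and $X^\infty=X$. Put
$$\Delta=\sup_{0\le j\le\infty}d_K(f(X^j),f(G)),\qquad\eta=C_1B^2\ell^2\delta,$$
where $C_1\ge1$ will be chosen at the end. Fix $y_0\in\mathbb R$. Let $\psi$ equal $1$ to the left of $y_0$, equal $0$ to the right of $y_0+\eta$, and be affine in between.

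*Comparing $X^j$ and $X^{j+1}$.* Let $I$ contain each index independently with probability $2^{-j}$, and condition on $\mathcal F=\sigma(I,X_{I^c})$. Filling the coordinates in $I$ with law $\gamma$ produces the law of $X^j$. Filling them with the laws $(\gamma+\mu_i)/2$ produces the law of $X^{j+1}$. Both fillings satisfy Doeblin's condition with absolute constants, so Theorem 1 applies conditionally.

Let $m_I$, $\sigma_I^2$ and $\delta_I^2$ be the mean, variance and maximal influence of the restricted polynomial. Its influences are the numbers $E[f_i(X)^2\mid\mathcal F]$ for $i\in I$. Since $\sum_i\|f_i(X)\|_2^2\le d$,
$$\mathbb P(\delta_I>B\delta)\le(B\delta)^{-q}\sum_iE|f_i(X)|^q\le d\delta^2 .$$

If $|m_I-y_0|>B\sigma_I+\eta$, then by Markov's inequality both conditional expectations of $\psi(f)$ are within $\delta^4$ of the same value, $0$ or $1$.

Suppose instead that $|m_I-y_0|\le B\sigma_I+\eta$ and $\delta_I\le B\delta$. By Theorem 1(c), the two conditional expectations differ by at most
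$$C\frac{B\delta}\eta\min(1,\eta/\sigma_I)^{1/d}.$$
By Chebyshev's inequality, $|f(X^j)-y_0|\le4B\max(\sigma_I,\eta)$ with conditional probability at least $3/4$. Hence
$$\min(1,\eta/\sigma_I)^{1/d}\le\tfrac43E[U(f(X^j))\mid\mathcal F],\qquad U(y):=\min\Big(1,\frac{4B\eta}{|y-y_0|}\Big)^{1/d}.$$
The function $U$ has total variation $2$. Fact B gives $\mathbb P(U(f(G))>t)\le\min(1,C(B\eta)^{1/d}/t)$. Since $B\eta\ge\delta$, integrating over $t\in(0,1)$ yields
$$EU(f(X^j))\le2\Delta+C\ell(B\eta)^{1/d}.$$
Combining the cases,
$$|E\psi(f(X^j))-E\psi(f(X^{j+1}))|\le\frac C{C_1\ell}\big(\Delta+\eta^{1/d}\big)+C\delta^2. \tag{12}$$

*Summing over $j$.* By orthogonality of monomials, $\|f(X^j)-f(X)\|_2^2\le2d\,2^{-j}$. So for $j\ge j_0=\lceil4\log_2(1/\delta)\rceil$, including $j=\infty$, the values $E\psi(f(X^j))$ differ from each other by at most $C\delta$. Summing (12) over $j<j_0$, we obtain for every $j$
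$$|E\psi(f(X^j))-E\psi(f(G))|\le\frac C{C_1}\Delta+C\eta^{1/d}.$$
By Fact B, $f(G)$ lies in any interval of length $\eta$ with probability at most $C\eta^{1/d}$. Since $y_0$ was arbitrary, $\Delta\le(C/C_1)\Delta+C\eta^{1/d}$, with $C$ independent of $C_1$. Choosing $C_1\ge2C$ proves (11). ∎

## 8. Proof of Theorem 3

The example is a small variable added to the $d$th power of a long sum, as in Kane [5]. We show that it works for every pair of laws.

Write $y^d=\sum_{j\le d}\alpha_j\mathrm{He}_j(y)$ in the monic Hermite basis. Let $\mathrm e_j$ be the elementary symmetric polynomials, and put
$$f^{(n)}=\delta x_0+\sum_{j\le d}\alpha_j\,j!\,n^{-j/2}\,\mathrm e_j(x_1,\dots,x_n).$$
The variable $x_0$ has influence $\delta^2$, and the others have influence $O(1/n)$. Let $g$ be a standard Gaussian variable independent of $X_0$ and $Y_0$. As $n\to\infty$, the variance of $f^{(n)}$ tends to $\delta^2+\operatorname{Var}(g^d)$, and the variance of its top-degree part tends to $d!$.

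The power sums of $(X_i/\sqrt n)_{1\le i\le n}$ converge jointly in law to $g,1,0,0,\dots$. By Newton's identities, the variables $j!\,n^{-j/2}\mathrm e_j(X_1,\dots,X_n)$ converge jointly to $\mathrm{He}_j(g)$. The same holds for $Y$. Thus
$$f^{(n)}(X)\Rightarrow g^d+\delta X_0,\qquad f^{(n)}(Y)\Rightarrow g^d+\delta Y_0 .$$

By stationary phase, as $T\to+\infty$,
$$Ee^{\mathrm iTg^d}\sim\kappa_dT^{-1/d},\qquad\kappa_d=(2\pi)^{-1/2}\int_{\mathbb R}e^{\mathrm iy^d}dy.$$
The last integral has real part $2\Gamma(1+1/d)\cos(\pi/(2d))$, so $\kappa_d\neq0$ for $d\ge2$. The characteristic functions $\hat\mu$ and $\hat\nu$ differ somewhere on $(0,\infty)$. So there is $\varrho\in C_c^\infty(0,\infty)$ with
$$\int\varrho(t)\,t^{-1/d}\,(\hat\mu-\hat\nu)(t)\,dt\ne0 .$$
Let $\phi(y)=\int e^{\mathrm ity}\varrho(t)\,dt$, a Schwartz function. For small $\delta$,
$$|E\phi(g^d/\delta+X_0)-E\phi(g^d/\delta+Y_0)|=\Big|\int\varrho(t)\,(\hat\mu-\hat\nu)(t)\,Ee^{\mathrm itg^d/\delta}\,dt\Big|\ge c_{\mu,\nu}\delta^{1/d}.$$
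On the other hand, integration by parts gives
$$|E\phi(f^{(n)}(X)/\delta)-E\phi(f^{(n)}(Y)/\delta)|\le\|\phi'\|_{L^1}\,d_K\big(f^{(n)}(X),f^{(n)}(Y)\big).$$
Taking $n$ large proves the theorem. ∎

## References

1. V. Bally, L. Caramellino, *An invariance principle for stochastic series II. Non Gaussian limits*, arXiv preprint, July 2016.
2. V. Bally, L. Caramellino, *Total variation distance between stochastic polynomials and invariance principles*, Ann. Probab. 47 (2019); arXiv:1705.05194.
3. A. Carbery, J. Wright, *Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$*, Math. Res. Lett. 8 (2001), 233–248.
4. F. Götze, A. N. Tikhomirov, *Asymptotic distribution of quadratic forms*, Ann. Probab. 27 (1999), 1072–1098.
5. D. M. Kane, *A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions*, arXiv:1204.0543.
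6. E. D. Kosov, *Fractional smoothness of images of logarithmically concave measures under polynomials*, J. Math. Anal. Appl. 462 (2018); arXiv:1605.00162.
7. E. Kosov, A. Zhukova, *Improved bounds for the total variation distance between stochastic polynomials*, Stochastic Process. Appl. 170 (2024); arXiv:2308.02007.
8. R. Meka, O. Nguyen, V. Vu, *Anti-concentration for polynomials of independent random variables*, Theory of Computing 12 (2016).
9. E. Mossel, R. O'Donnell, K. Oleszkiewicz, *Noise stability of functions with low influences: invariance and optimality*, Ann. of Math. 171 (2010), 295–341.
10. I. Nourdin, G. Poly, *An invariance principle under the total variation distance*, Stochastic Process. Appl. 125 (2015).
11. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.
12. *NIST Digital Library of Mathematical Functions*, Chapter 18.

Statement numbers in [2] and [6] refer to the arXiv versions.
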